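\documentclass{amsart}
\usepackage[top=2.8cm,left=2.8cm,right=2.8cm,bottom=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fa}{\mathfrak{a}}

\begin{document}

\title{Elementary constructions of birational Chow--K\"unneth projectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of M.~Shen's theorems on integral birational Chow--K\"unneth decompositions. For Jacobians and for Hilbert schemes of $K3$ surfaces, the projectors are the coefficients of one polynomial. For the variety of lines on a stably rational cubic of dimension three or four, they are obtained from the five transversals to two skew lines on a cubic surface and a parity argument.
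\end{abstract}

\maketitle

\section{Introduction}

Murre \cite{murre} conjectured that the K\"unneth components of the diagonal lift to orthogonal projectors in the rational Chow group. Shen \cite{shen} studied an integral analogue for the birational motives of Kahn and Sujatha \cite{ks}. For a smooth projective complex variety $Y$, the group $\CH_0(Y_{\C(Y)})$ is a ring acting on holomorphic forms, and its unit is the generic point $\delta_Y$. A \textit{birational Chow--K\"unneth decomposition} expresses $\delta_Y$ as a sum of orthogonal idempotents $\varpi^i$, where $\varpi^i$ acts as the projection onto $\HH^{i,0}(Y)$. The difficulty is to do this without denominators and without neglecting torsion.

We reprove the five main results of \cite{shen}.
\begin{enumerate}
\item If one of two stably birational varieties has such a decomposition, so does the other. (Proposition \ref{prop invariance})
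\item Jacobians of curves have one. (Corollary \ref{cor jac hilb})
\item Hilbert schemes of points on projective $K3$ surfaces have a canonical one. (Corollary \ref{cor jac hilb})
\item If $X$ is a smooth cubic of dimension $3$ or $4$, its variety of lines $F$ has one over $\Z[\frac12]$, given by an explicit formula. (Theorem \ref{thm half})
\item If $X$ is stably rational, or more generally has a cohomological decomposition of the diagonal, then $F$ has one over $\Z$. (Theorem \ref{thm integral})
\end{enumerate}

In \cite{shen}, statements (2) and (3) are proved one after the other. Commutation relations give the multiplication table of an algebra of correspondences, and an injectivity statement permits division by $n!$ in that algebra. Here we write down a polynomial $E(t)$ with integral correspondences as coefficients. The binomial theorem gives $E(s)E(t)=E(st)$, which says that the coefficients are orthogonal idempotents. The transfer relations behind this computation are those used by Nakaoka and Dold \cite{dold} to split the homology of symmetric products. Related integral splittings of Chow groups appear in \cite{collino, mp, ch}. With rational coefficients, Vial \cite{vial} has obtained finer results for hyperk\"ahler varieties.

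The proof of (4) in \cite{shen} uses a special $0$-cycle, constructed with Roitman's theorem. The proof of (5) starts from a symmetric decomposition of the diagonal by families of lines, taken from \cite{universal}, and expands a nilpotent correspondence. We reduce both statements to one linear problem: to split the cylinder map $\Psi:\CH_0(F)\to\CH_1(X)$ by a correspondence, on a single generic cycle. The lines on a cubic surface split it up to a factor $2$. A decomposition of the diagonal, with no symmetry required, splits it up to an odd factor.

For the last step we need that every $1$-cycle on $X$, over any extension of $\C$, has an odd multiple in the image of $\Psi$. This is a weak form of Shen's universal generation theorem \cite{universal}, which rests on exact relations between a curve and its secant lines \cite{relation}, computed on a blow-up of the Hilbert square of $X$; see also \cite{lyu}. We prove the weak form directly. The use of secant lines is Shen's idea, and an induction on hyperplane sections was used, over algebraically closed fields, by Colliot-Th\'el\`ene \cite{ct}. The computation is replaced by the remark that an alternating function vanishes to odd order along the diagonal.

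Besides resolution of singularities and basic intersection theory \cite{fulton}, we use the classical description of the holomorphic forms on $F$ \cite{cg, bd}, and the Beauville--Voisin class \cite{bv} to make (3) canonical. The stably rational case of (5) needs nothing more. For the cohomological hypothesis in (5) we quote Voisin's theorem \cite{voisin} that, for these cubics, it is equivalent to a Chow-theoretic decomposition of the diagonal.

\section{Zero cycles over function fields}

In this section we recall how correspondences are controlled by their value at the generic point. The material is standard; see \cite{bs, ks}. A \textit{variety} is smooth, connected and projective over $\C$, and $L$ denotes a field containing $\C$.

A correspondence \textit{of degree $r$} from $Y$ to $Z$ is a class $\Gamma\in\CH_{\dim Y+r}(Y\times Z)$. It induces maps
\[
\Gamma:\CH_i(Y_L)\longrightarrow\CH_{i+r}(Z_L),\qquad \Gamma^*:\HH^{i+r,r}(Z)\longrightarrow\HH^{i,0}(Y).
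\]
The class $\Gamma(\delta_Y)\in\CH_r(Z_{\C(Y)})$ is the restriction of $\Gamma$ to the generic fibre over $Y$. Taking closures shows that every element of $\CH_r(Z_{\C(Y)})$ has this form.

\begin{lem}\label{lem generic}
If $\Gamma(\delta_Y)=0$, then $\Gamma=\sum_k\Gamma_k\circ j_k^*$, where the $j_k:D_k\to Y$ are morphisms of varieties with $\dim D_k<\dim Y$, and $\Gamma_k\in\CH_{\dim Y+r}(D_k\times Z)$. In particular $\Gamma$ vanishes on every $\CH_0(Y_L)$, and $\Gamma^*$ vanishes on every $\HH^{i+r,r}(Z)$.
\end{lem}

\begin{proof}
By localization, $\Gamma$ is a combination of integral subschemes $W_k$ that do not dominate $Y$. Let $D_k$ be a resolution of the image of $W_k$ in $Y$, and let $\Gamma_k$ be the corresponding multiple of the strict transform of $W_k$ in $D_k\times Z$. This gives the formula. The map $j_k^*$ kills $0$-cycles for dimension reasons, and the image of $j_{k*}$ has no component of type $(i,0)$.
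\end{proof}

Put $\Hom(Y,Z)=\CH_0(Z_{\C(Y)})$. By the lemma, an element of this group acts on $0$-cycles and on holomorphic forms, and composition of correspondences of degree $0$ makes these groups into a category. The unit of $\End(Y)$ is $1=\delta_Y$. The same holds with coefficients in any subring $R\subset\Q$.

Suppose that, over a dense open set $U\subset Y$, a correspondence is given by a finite \'etale map $a:U'\to U$ and a morphism $b:U'\to Z$. Then it acts as $b_*a^*$ on $0$-cycles supported in $U_L$. In particular, a rational map gives an element of $\Hom(Y,Z)$, which acts in the obvious way on the points where the map is defined.

\section{Birational Chow--K\"unneth decompositions}

In this section we recall Shen's definition and check its invariance. The ring in \cite{shen} is the opposite of our $\End(Y)$, which makes no difference to the definition.

\begin{defn}
A \textit{birational Chow--K\"unneth decomposition} of $Y$ over $R$ is a family of pairwise orthogonal idempotents $\varpi^0,\ldots,\varpi^{\dim Y}\in\End(Y)\otimes R$ with sum $\delta_Y$, such that $(\varpi^i)^*$ is the projection of $\bigoplus_j\HH^{j,0}(Y)$ onto $\HH^{i,0}(Y)$. When $R$ is not mentioned, it is $\Z$.
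\end{defn}

\begin{prop}\label{prop invariance}
Stably birational varieties $Y$ and $Y'$ are isomorphic in the above category. If $Y$ has a birational Chow--K\"unneth decomposition, then so does $Y'$.
\end{prop}

\begin{proof}
A birational map is an isomorphism, as one sees on generic points. The projection $Y\times\PP^n\to Y$ is inverse to a constant section, because any two rational points of a projective space are rationally equivalent. So there is an isomorphism $f\in\Hom(Y,Y')$. Since $f^*$ preserves the degree of forms, the idempotents $f\varpi^if^{-1}$ act as required. Those with $i>\dim Y'$ act as zero, and we add them to the one of index $\dim Y'$. Missing indices are filled with zeros.
\end{proof}

\section{Jacobian varieties and Hilbert schemes}

In this section we treat symmetric products of curves and of $K3$ surfaces together. Let $V$ be a variety of positive dimension and fix a point $o\in V$. Let $V_n$ be a smooth projective compactification of the space of $n$-element subsets of $V$; thus $V_0$ is a point. We use two operations,
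\begin{align*}
\sigma&\in\Hom(V_{n-1},V_n), & \xi&\longmapsto[\xi\cup\{o\}]\qquad(o\notin\xi),\\
\tau_k&\in\Hom(V_n,V_k), & \xi&\longmapsto\sum_{\xi'\subset\xi,\ |\xi'|=k}[\xi'].
\end{align*}
The first is a rational map. The second is given by the finite \'etale cover parametrizing the pairs $\xi'\subset\xi$, and terms involving it are zero unless $0\le k\le n$. For $0\le j\le k\le n$ we have
\begin{equation}\label{eq relations}
\tau_k\sigma=\tau_k+\sigma\tau_{k-1}\quad\text{on }V_{n-1},\qquad\qquad
\tau_j\tau_k=\binom{n-j}{k-j}\tau_j\quad\text{on }V_n.
\end{equation}
Indeed, a subset of $\xi\cup\{o\}$ either omits or contains $o$, and a $j$-element subset of an $n$-element set lies in $\binom{n-j}{k-j}$ subsets with $k$ elements. For generic $\xi$ these are equalities of cycles, not merely of classes, so it is legitimate to check them over an algebraic closure of the function field.

\begin{thm}\label{thm sym}
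Define $e_0,\ldots,e_n\in\End(V_n)$ by
\[
E_n(t)=\sum_{k=0}^n t^k(1-t)^{n-k}\,\sigma^{n-k}\tau_k=\sum_{k=0}^n e_kt^k.
\]
The $e_k$ are orthogonal idempotents with sum $1$, and depend only on the class of $o$ in $\CH_0(V)$. Suppose that $\HH^{i,0}(V)=0$ for $i\neq0,m$, where $1\le m\le\dim V$. Then $\varpi^{mk}=e_k$, with all other $\varpi^i$ zero, is a birational Chow--K\"unneth decomposition of $V_n$.
\end{thm}

\begin{proof}
The first relation in \eqref{eq relations} gives
\[
E_n(t)\sigma=(1-t)\,\sigma E_{n-1}(t)+t\,\sigma E_{n-1}(t)=\sigma E_{n-1}(t).
\]
Using this and then the second relation, we find
\begin{align*}
E_n(s)E_n(t)&=\sum_k t^k(1-t)^{n-k}\,\sigma^{n-k}E_k(s)\tau_k\\
&=\sum_j(st)^j\sum_{k=j}^n\binom{n-j}{k-j}(t-st)^{k-j}(1-t)^{n-k}\,\sigma^{n-j}\tau_j=E_n(st).
\end{align*}
Comparing coefficients shows that the $e_k$ are orthogonal idempotents. Their sum is $E_n(1)=\tau_n=1$. They depend only on the class of $o$, because $\sigma$ is the composite of $\mathrm{id}\times o:V_{n-1}\to V_{n-1}\times V$ with the union map $V_{n-1}\times V\dashrightarrow V_n$.

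It remains to compute the action on forms. Let $\pi_n:V^n\dashrightarrow V_n$ be the quotient map, and let $\iota:V^k\to V^{k+1}$ append the coordinate $o$. For $I\subset\{1,\ldots,n\}$, let $p_I:V^n\to V^{|I|}$ be the projection, and let $c_I:V^n\to V^n$ replace the coordinates outside $I$ by $o$. On generic points we see that $\tau_k\pi_n=\sum_{|I|=k}\pi_kp_I$ and $\sigma\pi_k=\pi_{k+1}\iota$. As $\pi_n$ is invariant under permutations, it follows that
\[
E_n(t)\,\pi_n=\pi_n\sum_I t^{|I|}(1-t)^{n-|I|}c_I.
\]
The space $\HH^{*,0}(V^n)$ is spanned by products of $m$-forms pulled back from the factors in some set $J$. On such a product, $c_I^*$ is the identity if $I\supset J$ and is zero otherwise, so the sum acts as $t^{|J|}$. Since $\pi_n^*$ is injective on forms, $V_n$ has forms only in degrees $mk$, and $E_n(t)^*=t^k$ on $\HH^{mk,0}(V_n)$.
\end{proof}

\begin{cor}\label{cor jac hilb}
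The Jacobian of a smooth projective curve $C$ has a birational Chow--K\"unneth decomposition. For a projective $K3$ surface $S$, every Hilbert scheme $S^{[n]}$ has a canonical one.
\end{cor}

\begin{proof}
The Jacobian is birational to the $g$-th symmetric product of $C$, where $g$ is the genus. Apply Theorem \ref{thm sym} with $m=1$, and Proposition \ref{prop invariance}. For $V=S$, take $V_n=S^{[n]}$, $m=2$ and $o$ on a rational curve. By \cite{bv}, all such points have the same class in $\CH_0(S)$.
\end{proof}

\section{Lines on cubic threefolds and fourfolds}

In this section we reduce the problem for the variety of lines to a linear equation, and solve that equation over $\Z[\frac12]$.

Let $X\subset\PP^{d+1}$ be a smooth cubic of dimension $d\in\{3,4\}$, with hyperplane class $h$ and variety of lines $F$. The universal line $P$, with projections $p:P\to F$ and $q:P\to X$, defines correspondences $\Psi=q_*p^*$, $\Phi=p_*q^*$ and $I=\Phi\Psi$. Here $\Psi$ is a correspondence of degree $1$, and $\deg\Psi(\alpha)=\deg\alpha$ for every $0$-cycle $\alpha$. By \cite{cg, bd}, $F$ is a variety of dimension $2d-4$, its holomorphic forms lie in degrees $0$, $d-2$ and $2d-4$, and
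\begin{equation}\label{eq AJ}
\Psi^*:\HH^{d-1,1}(X)\longrightarrow\HH^{d-2,0}(F)\quad\text{is an isomorphism.}
\end{equation}
Let $K=\C(F)$. Fix any $\fo\in\CH_0(F)$ of degree one. As an element of $\End(F)$ it is the idempotent $\alpha\mapsto\deg(\alpha)\fo$, which acts on forms as the projection onto $\HH^{0,0}(F)$. Put
\[
\fa=\Psi(\delta_F-\fo)\in\CH_1(X_K).
\]

\begin{lem}\label{lem criterion}
Let $s$ be a correspondence of degree $-1$ from $X$ to $F$, with coefficients in $R$, such that $\Psi s(\fa)=\fa$. Then
\[
\varpi^0=\fo,\qquad\varpi^{d-2}=s(\fa),\qquad\varpi^{2d-4}=\delta_F-\fo-s(\fa),
\]
with all other $\varpi^i$ zero, is a birational Chow--K\"unneth decomposition of $F$ over $R$.
\end{lem}

\begin{proof}
The element $s(\fa)$ is represented by the correspondence $e=s\Psi(1-\fo)$, and $e\fo=0$. Since $\deg s(\fa)=\deg\fa=0$, we have $\fo e=0$ and $e(s(\fa))=s\Psi s(\fa)=s(\fa)$. So the three elements are orthogonal idempotents.

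The map $e^*$ kills $\HH^{0,0}(F)$ because $\fo e=0$. It kills $\HH^{2d-4,0}(F)$ because $s^*$ sends this space to $\HH^{2d-3,1}(X)=0$. Finally, $\Psi e$ and $\Psi(1-\fo)$ agree on $\delta_F$, so Lemma \ref{lem generic} gives $e^*\Psi^*=\Psi^*$ on $\HH^{d-1,1}(X)$. By \eqref{eq AJ}, $e^*$ is the identity on $\HH^{d-2,0}(F)$.
\end{proof}

\begin{thm}\label{thm half}
The correspondence $s_0=I(\fo)\cdot\Phi(-)$ satisfies $\Psi s_0(\fa)=-2\fa$. Consequently $F$ has a birational Chow--K\"unneth decomposition over $\Z[\frac12]$, with $\varpi^0=\fo$ and
\[
\varpi^{d-2}=\tfrac12\big(I(\fo)^2-I(\fo)\cdot I(\delta_F)\big).
\]
\end{thm}

\begin{proof}
Let $W\subset F\times F$ be the open set of pairs of skew lines whose span cuts $X$ in a smooth cubic surface. It is nonempty by Bertini's theorem. Let $(l,l')\in W(K)$, and let $S$ be the corresponding surface. Over $\overline K$, write $S$ as a blow-up of the plane, with line class $H$ and exceptional curves $l_1=l$, $l_2=l'$, $l_3,\ldots,l_6$. The lines meeting both $l$ and $l'$ are $H-l_1-l_2$ and $2H-\sum_{i\ne j}l_i$ for $3\le j\le6$. Their sum is $3h|_S-2l-2l'$. This identity holds over $K$, since $\Pic(S)$ injects into $\Pic(S_{\overline K})$.

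The class $\Phi(l)\cdot\Phi(l')$ is obtained by pulling $l\times l'$ back along $P\times_FP\to X\times X$ and pushing forward to $F$. The inverse image of $l\times l'$ is a closed subscheme of the scheme of lines of $S$, which is finite and reduced. Each of the five lines therefore counts once, and we obtain the simplest of the relations in \cite{relation}:
\[
\Psi\big(\Phi(l)\cdot\Phi(l')\big)=3h^{d-1}-2l-2l'.
\]
Represent $\fo$ by a cycle supported on the image of $W$ in the first factor, a dense open set. Let $l$ run over its points and let $l'$ be the generic line. Summing with multiplicities gives the case $\alpha=\delta_F$ of
\[
\Psi\big(I(\fo)\cdot I(\alpha)\big)+2\Psi(\alpha)=\deg(\alpha)\big(3h^{d-1}-2\Psi(\fo)\big).
\]
By Lemma \ref{lem generic} this holds for every $0$-cycle $\alpha$. For $\alpha=\delta_F-\fo$ it reads $\Psi s_0(\fa)=-2\fa$. Now apply Lemma \ref{lem criterion} to $s=-\frac12s_0$.
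\end{proof}

\begin{rmk}
The cycle $\fo$ used in \cite[Theorem 7.4]{shen} satisfies $I(\fo)^2=5\fo$. For that choice, the projectors above are exactly Shen's.
\end{rmk}

\section{Stably rational cubics}

In this section we remove the denominator $2$. We first show that lines generate all $1$-cycles up to odd multiples. For the sake of induction we allow any dimension $d\geq 2$; when $d=2$, the scheme $F$ consists of $27$ points.

\begin{prop}\label{prop odd}
Let $X$ be a smooth complex cubic hypersurface of dimension $d\ge2$. For every field $L\supset\C$, every class in $\CH_1(X_L)$ has an odd multiple in the image of $\Psi:\CH_0(F_L)\to\CH_1(X_L)$.
\end{prop}

\begin{proof}
If $d=2$, then $X$ is the blow-up of the plane in six complex points, and $\CH_1(X_L)=\Pic(X)$ is generated by lines. Let $d\ge3$, and choose a smooth hyperplane section $X'=X\cap\{u=0\}$ over $\C$. By induction, the statement holds for cycles supported on $X'_L$, and in particular for $h^{d-1}$.

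Let $C\subset X_L$ be an integral curve. It is the push-forward of a geometrically integral curve over the algebraic closure of $L$ in $L(C)$. As $\Psi$ commutes with this push-forward, we may assume that $C$ is geometrically integral. Let $\tilde C$ be its normalization.

\textit{Step 1: a family of secants of odd degree.} Write the equation of $X$ as $G(x,x,x)=0$, with $G$ symmetric and trilinear. The line through two distinct points $x,y\in X$ either lies in $X$ or meets $X$ residually in the point
\[
z(x,y)=G(x,y,y)\,x-G(x,x,y)\,y.
\]
The expression $u(z(x,y))$ defines a section of $\mathcal O(2,2)$ on $\tilde C\times\tilde C$ which is \textit{alternating}: it changes sign when $x$ and $y$ are exchanged. If it is nonzero, let $D$ be its divisor. Otherwise let $D$ be the divisor of any nonzero alternating section, such as $v(x)^2w(y)^2-w(x)^2v(y)^2$ for general linear forms $v,w$. In both cases $D$ is symmetric, and $u(z(x,y))$ vanishes on it.

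The degree of $D$ over the first factor is $2\deg C$, which is even. The multiplicity of the diagonal in $D$ is odd. Indeed, the diagonal has an alternating uniformizer $f(x)-f(y)$, where $f\in L(C)$ is nonconstant, and a unit along the diagonal cannot be alternating. Group the other components of $D$ into orbits under the exchange of factors. Then the reduced union $B$ of some orbit has odd degree $m$ over the first factor.

\textit{Step 2: the surface swept out by these secants.} The image of $B$ in the symmetric square of $\tilde C$ is an integral curve; let $T$ be its normalization. The generic point of $T$ is an unordered pair $\{x,y\}$, and the two points remain distinct in $X$ because $\tilde C\to C$ is birational. The line $\ell$ through them, and the divisor $x+y$ on $\ell$, are defined over $L(T)$. If $\ell\not\subset X$, let $z$ be the residual point of $\ell\cap X$. If $\ell\subset X$, let $z$ be any rational point of $\ell\cap\{u=0\}$. In both cases $z$ is an $L(T)$-point of $X'$.

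Since the Grassmannian is proper, $\ell$ extends to a $\PP^1$-bundle $\Sigma\to T$ with a morphism $g:\Sigma\to\PP^{d+1}_L$. Let $Z$ be the closure in $\Sigma$ of the divisor $x+y+z$. Then
\[
g^*X=Z+(\text{a combination of fibres that map to lines in }X).
\]
If $\ell\not\subset X$, this is an equality of divisors. If $\ell\subset X$, it is an equality of divisor classes on $\Sigma=g^{-1}(X)$, since $g^*X$ and $Z$ both have degree $3$ on the generic fibre. In either case, the projection formula \cite[Proposition 2.3(c)]{fulton} gives
\[
X\cdot g_*[\Sigma]=g_*Z+\Psi(\beta)\quad\text{in }\CH_1(X_L)
\]
for some $\beta\in\CH_0(F_L)$. The left side is restricted from projective space, so it is a multiple of $h^{d-1}$. The closure of $x+y$ is birational to $B$ and contributes $mC$ to $g_*Z$. The closure of $z$ maps into $X'_L$. Hence an odd multiple of $mC$ lies in the image of $\Psi$.
\end{proof}

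Recall that $X$ has a \textit{Chow-theoretic decomposition of the diagonal} if $\Delta_X-X\times x_0$, for a point $x_0\in X$, is rationally equivalent to a cycle supported on $D\times X$ for some divisor $D$. Equivalently, $\delta_X=x_0$ in $\End(X)$. It has a \textit{cohomological decomposition of the diagonal} if the same holds with equality in $\HH^{2d}(X\times X,\Z)$ in place of rational equivalence. For smooth cubics of dimension $3$ or $4$, the two conditions are equivalent \cite[Theorem 1.1]{voisin}.

\begin{thm}\label{thm integral}
Let $X$ be a smooth cubic of dimension $3$ or $4$ which is stably rational or, more generally, has a cohomological decomposition of the diagonal. Then its variety of lines has a birational Chow--K\"unneth decomposition over $\Z$.
\end{thm}

\begin{proof}
If $X$ is stably rational, then $\End(X)\cong\Z$ by Proposition \ref{prop invariance}, so the nonzero idempotent $x_0$ equals $\delta_X$. Under the cohomological hypothesis, the same equality holds by Voisin's theorem. Lemma \ref{lem generic} now gives $\Delta_X-X\times x_0=\sum_k\Gamma_k\circ j_k^*$ with $j_k:D_k\to X$. The correspondence $X\times x_0$ and the terms with $\dim D_k<d-1$ kill $1$-cycles. Keeping only the remaining terms, we get
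\[
\fa=\sum_k\Gamma_k(j_k^*\fa),\qquad j_k^*\fa\in\CH_0\big((D_k)_K\big).
\]
Apply Proposition \ref{prop odd} to the classes $\Gamma_k(\delta_{D_k})\in\CH_1(X_{\C(D_k)})$. We obtain an odd integer $m$ and correspondences $\Lambda_k$ of degree $0$ from $D_k$ to $F$ such that $m\Gamma_k$ and $\Psi\Lambda_k$ agree on $\delta_{D_k}$. By Lemma \ref{lem generic} they agree on all $0$-cycles. Thus $s_1=\sum_k\Lambda_k\circ j_k^*$ satisfies $\Psi s_1(\fa)=m\fa$. With $s_0$ as in Theorem \ref{thm half}, the integral correspondence
\[
s=s_1+\frac{m-1}{2}\,s_0
\]
satisfies $\Psi s(\fa)=\fa$, and Lemma \ref{lem criterion} applies with $R=\Z$.
\end{proof}

\end{document}
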